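\documentclass[10pt,twoside]{amsart}

\title[Counting pointed pseudo-triangulations]
{Fewer than $37.4^n$ pointed pseudo-triangulations\\ on $n$ points in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ppt}{\operatorname{ppt}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{abstract}
Every set of $n$ points in general position in the plane has fewer than
$37.4^n$ pointed pseudo-triangulations. The best published bound was
$89.1^n$, up to a polynomial factor.
\end{abstract}

\maketitle

\section*{Introduction}

A vertex of a straight-edge graph in the plane is \emph{pointed} if its
edges fit in an angle smaller than $\pi$. A \emph{pointed
pseudo-triangulation} of a finite point set $P$ in general position is a
graph on $P$ that is maximal among the non-crossing graphs with all
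vertices pointed. Its bounded faces are \emph{pseudo-triangles}, that is,
simple polygons with exactly three convex angles. See \cite{RSS} for a
survey, and \cite{St} for their role in rigidity and motion planning. We
write $\ppt(P)$ for the number of pointed pseudo-triangulations of $P$ and
$\tr(P)$ for its number of triangulations.

How large can $\ppt(P)$ be when $|P|=n$? The earlier upper bounds pass
through triangulations. Randall, Rote, Santos and Snoeyink \cite{RRSS}
proved that $\ppt(P)\le 3^n\tr(P)$, which gives $90^n$ when combined with
the bound $\tr(P)\le 30^n$ of Sharir and Sheffer \cite{ShSh}. Ben-Ner,
Schulz and Sheffer \cite{BSS} lowered the base to $89.1$. By counting
pointed pseudo-triangulations directly we obtain:

\begin{theorem}
\label{thm:main}
For every set $P$ of $n\ge 3$ points in general position in the plane,
$$
\ppt(P)\le\left(\frac{17199}{460}\right)^{n}<37.4^{\,n}.
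$$
\end{theorem}

The induction follows the scheme of Santos and Seidel \cite{SaSe}: delete a
vertex of low degree and count the ways of putting it back. We use it in
the form given by Sharir and Welzl \cite{SW}, which asks for a lower bound
on the expected number of vertices of the least possible degree. That bound
comes here from a family of inequalities between the frequencies of three
consecutive degrees (Lemma~\ref{lemma:three}).

Section~\ref{sec:proof} contains the proof. The theorem does not determine
the growth rate of the maximum, for which the best known lower bound is
$12$. Section~\ref{sec:known} compares it with the known examples.

\section{Proof of the theorem}
\label{sec:proof}

All point sets are in general position, and graphs are identified with
their sets of edges. A \emph{pseudo-triangulation} of a point set is a
tiling of its convex hull by pseudo-triangles that uses all the points as
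vertices; some vertices may be non-pointed. We need the following standard
facts. For the first one see \cite{St,RSS}. The other two are the insertion
flip and the diagonal flip of Orden and Santos \cite{OS}, also described in
\cite{RSS}.

\begin{itemize}
\item[(F1)] A non-crossing graph on $m\ge3$ points with $j$ non-pointed
vertices has at most $2m-3+j$ edges, with equality exactly for
pseudo-triangulations. Those with $j=0$ are precisely the pointed
pseudo-triangulations defined above.
\item[(F2)] If $p$ is a pointed interior vertex of a pseudo-triangulation
$G$, then there is an edge $g$ such that $G+g$ is a pseudo-triangulation
whose non-pointed vertices are $p$ and those of $G$.
\item[(F3)] Let $f$ be an interior edge of a pseudo-triangulation $G$ such
that $G$ and $G-f$ have the same non-pointed vertices. Then there is
exactly one edge $e\ne f$ for which $G-f+e$ is a pseudo-triangulation with
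those same non-pointed vertices.
\end{itemize}

It is enough to treat sets with a triangular convex hull and $n$ interior
points. Indeed, let $A$ consist of $P$ and the vertices of a generic
triangle around it. A pointed pseudo-triangulation $T$ of $P$ extends to
one of $A$, and by maximality $T$ is the subgraph that the extension
induces on $P$. So $\ppt(P)\le\ppt(A)$.

From now on $A$ has three hull points and $n\ge1$ interior points, so that
its pointed pseudo-triangulations have $2n+3$ edges. For $i\ge 2$ define:
\begin{itemize}
\item $D_i$, the number of pairs $(T,p)$ where $T$ is a pointed
pseudo-triangulation of $A$ and $p$ is an interior point of degree $i$ in
$T$;
\item $E_i$, the number of triples $(T,p,x)$ where $(T,p)$ is such a pair
and $x$ is an interior point of degree two adjacent to $p$ in $T$.
\end{itemize}

\begin{lemma}
\label{lemma:sums}
$\displaystyle\sum_i D_i=n\ppt(A)$, \quad
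$\displaystyle\sum_i iD_i\le 4n\ppt(A)$ \quad and \quad
$\displaystyle\sum_i E_i\le 2D_2$.
\end{lemma}

\begin{proof}
Every vertex of a pointed pseudo-triangulation has degree at least two,
since otherwise deleting it would leave too many edges for (F1). This gives
the first relation. The degrees add up to $4n+6$ and the hull points
contribute at least $6$, which gives the second. For the third, each pair
$(T,x)$ counted by $D_2$ leaves at most two choices for $p$.
\end{proof}

Let $p$ be an interior point. Call a graph on $A$ \emph{$p$-admissible} if
it is non-crossing and every vertex other than $p$ is pointed. By (F1),
such a graph has at most $2n+4$ edges. If it has exactly $2n+4$ we call it
\emph{$p$-full}. The $p$-full graphs are the pseudo-triangulations whose
only non-pointed vertex is $p$. The reason for allowing $p$ to be
non-pointed is that edges at $p$ then never obstruct one another:

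\begin{lemma}
\label{lemma:join}
Let $G$ be a graph on $A$ and let $f_1,\dots,f_r$ be distinct segments
joining $p$ to other points of $A$, with $r\ge1$. If each $G+f_j$ is
$p$-admissible, then so is $G+f_1+\dots+f_r$.
\end{lemma}

\begin{proof}
The $f_j$ do not cross each other, because they have a common endpoint. A
vertex other than $p$ lies on at most one of them, so its edges are the
same as in one of the graphs $G+f_j$.
\end{proof}

As a first use we recover the well-known bound on insertions of degree two.

\begin{lemma}
\label{lemma:two}
$\displaystyle D_2\le 3\sum_p\ppt(A\setminus\{p\})$, where $p$ runs over
the interior points.
\end{lemma}

\begin{proof}
If $p$ has degree two in $T$, then deleting $p$ leaves a pointed
non-crossing graph $T'$ with $2n+1$ edges, which is a pointed
pseudo-triangulation of $A\setminus\{p\}$. Given $T'$, there are at most
three segments $f$ at $p$ for which $T'+f$ is $p$-admissible, since by
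Lemma~\ref{lemma:join} all of them can be added at once. The graph $T$ is
obtained by adding two of these.
\end{proof}

It remains to show that degree two is frequent. Say that three edges at a
vertex are \emph{spanning} if their directions positively span the plane.
A vertex is non-pointed if and only if it has three spanning edges.

A \emph{frame} is a tuple $\varphi=(p,g,a,b)$ where $p$ is an interior
point and $g,a,b$ are three spanning segments from $p$ to other points of
$A$. Let $H_\varphi$ be the open half-plane bounded by the line of $b$ into
which $a$ points. Note that $g$ points into the opposite one. A
\emph{framed graph} is a pair $(\varphi,G)$ such that $G$ is $p$-full,
contains $g$, $a$ and $b$, and has all its other edges at $p$ pointing into
$H_\varphi$. Those other edges at $p$ are called \emph{free}. Let
$\mathcal F_i$ be the set of framed graphs, over all frames, with $i-2$
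free edges.

\begin{lemma}
\label{lemma:frames}
$|\mathcal F_i|=iD_i$ for every $i\ge2$.
\end{lemma}

\begin{proof}
We give a bijection between $\mathcal F_i$ and the triples $(T,p,a)$, where
$(T,p)$ is counted by $D_i$ and $a$ is an edge of $T$ at $p$.

Given such a triple, (F2) provides an edge $g$ for which $T+g$ is
$p$-full. Any such edge is incident to $p$, since it makes $p$ non-pointed.
It is unique, since by Lemma~\ref{lemma:join} two of them would give a
$p$-admissible graph with $2n+5$ edges. Measure angles at $p$ in
$(-\pi,\pi]$, with $g$ at angle $\pi$. As $p$ is pointed in $T$ but not in
$T+g$, the least and greatest angles $\theta_-,\theta_+$ of the edges of
$T$ at $p$ satisfy
$$
\theta_-<0<\theta_+\qquad\hbox{and}\qquad\theta_+-\theta_-<\pi .
$$
Let $b$ be the edge at angle $\theta_-$ if $a$ has positive angle, and the
edge at angle $\theta_+$ otherwise. Then $\varphi=(p,g,a,b)$ is a frame and
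$(\varphi,T+g)\in\mathcal F_i$.

Conversely, let $(\varphi,G)\in\mathcal F_i$. All edges of $T=G-g$ at $p$,
except $b$, point into $H_\varphi$. So $T$ is pointed, has $2n+3$ edges,
and has $b$ as one of its two extreme edges at $p$. Since $g,a,b$ are
spanning, the line of $g$ separates $a$ from $b$. Hence the construction
above, applied to $(T,p,a)$, returns $(\varphi,G)$.
\end{proof}

\begin{lemma}
\label{lemma:three}
For every $i\ge 2$ and every integer $c$,
\begin{multline*}
(i-1)i(i+2)\,D_{i+2}-2c(i-1)(i+1)\,D_{i+1}\\
+c(c+1)i\,D_i+i\,E_{i+1}\ \ge\ 0 .
\end{multline*}
\end{lemma}

\begin{proof}
A \emph{rise} of $(\varphi,G)\in\mathcal F_i$ is a pair $(e,f)$, where
$e\in G$ is not incident to $p$, $f\notin G$ is incident to $p$, and
$(\varphi,G-e+f)\in\mathcal F_{i+1}$. Let $u=u(\varphi,G)$ be the number of
rises. We compute the first moment of $u$ and bound the second.

Take $(\varphi,G')\in\mathcal F_{i+1}$ and one of its $i-1$ free edges $f$.
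The vertex $p$ is still non-pointed in $G'-f$, so by (F3) there is a unique
$e\ne f$ for which $G'-f+e$ is $p$-full. If $e$ were incident to $p$,
Lemma~\ref{lemma:join} applied to $G'-f$ would show that $G'+e$ is
$p$-admissible, which is impossible. Thus
$(\varphi,G'-f+e)\in\mathcal F_i$, and $(e,f)$ is a rise of it. Every rise
is obtained exactly once in this way, so
\begin{equation}
\label{eq:first}
\sum_{\mathcal F_i}u=(i-1)\,|\mathcal F_{i+1}| .
\end{equation}

Next we count the ordered pairs of distinct rises $(e,f)$, $(e',f')$ of one
framed graph $(\varphi,G)\in\mathcal F_i$. There are two kinds.

Suppose that $f\ne f'$. By Lemma~\ref{lemma:join}, the graph $G''$ obtained
from $G$ by removing $e$ and $e'$ and adding $f$ and $f'$ is
$p$-admissible. It cannot have more edges than $G$, so $e\ne e'$ and
$(\varphi,G'')\in\mathcal F_{i+2}$. The graphs $G''-f+e=G-e'+f'$ and
$G''-f'+e'=G-e+f$ are $p$-full. By (F3), the data $(\varphi,G'',f,f')$
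therefore determine $e$, $e'$ and $G$. Since $G''$ has $i$ free edges, the
total number of pairs of this kind is at most $i(i-1)|\mathcal F_{i+2}|$.

Suppose instead that $f=f'$, so that $e\ne e'$, and write $f=px$. The
segment $f$ crosses no edge of $G-e$ and no edge of $G-e'$, hence no edge
of $G$. As $G+f$ is not $p$-admissible, $x$ is non-pointed in it. In
particular $x$ is interior. Removing any one of $e,e',f$ from $G+f$ makes
$x$ pointed, so these three edges are incident to $x$ and form the only
spanning triple there. A fourth edge at $x$ would form another spanning
triple with two of them. We conclude that $e$ and $e'$ are the only edges
of $G$ at $x$.

It follows that the pair is determined by its first rise, and hence by
$(\varphi,G-e+f)\in\mathcal F_{i+1}$ together with the free edge $f$.
Moreover, $x$ has degree two in $G-e+f$. Let $(T,p,a)$ be the triple that
corresponds to $(\varphi,G-e+f)$ in the proof of Lemma~\ref{lemma:frames}.
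Then $(T,p,x)$ is counted by $E_{i+1}$, and $a$ is one of the $i$ edges of
$T$ at $p$ other than $f$. So there are at most $iE_{i+1}$ pairs of the
second kind. Altogether,
\begin{equation}
\label{eq:second}
\sum_{\mathcal F_i}u(u-1)\le i(i-1)\,|\mathcal F_{i+2}|+iE_{i+1}.
\end{equation}

Finally, since $u$ and $c$ are integers,
$$
0\le(u-c)(u-c-1)=u(u-1)-2cu+c(c+1).
$$
Sum this over $\mathcal F_i$ and apply (\ref{eq:first}), (\ref{eq:second})
and Lemma~\ref{lemma:frames}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use Lemma~\ref{lemma:three} for $i=2,3,4,5$, with $c=6-i$. After
division by $8$, $6$, $12$ and $2$, respectively, it reads
\begin{align*}
D_4-3D_3+5D_2+\tfrac14E_3&\ge0,\\
5D_5-8D_4+6D_3+\tfrac12E_4&\ge0,\\
6D_6-5D_5+2D_4+\tfrac13E_5&\ge0,\\
70D_7-24D_6+5D_5+\tfrac52E_6&\ge0.
\end{align*}
Add these with multipliers $4476$, $1193$, $1154$ and $111$. No $E_i$ gets
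a coefficient larger than $1119$, so
\begin{multline*}
22380\,D_2+1119\sum_iE_i\\
\ge 6270\,D_3+2760\,D_4-750\,D_5-4260\,D_6-7770\,D_7 .
\end{multline*}
The coefficient of $D_i$ on the right is $2760+3510(4-i)$. This expression
is negative for $i\ge8$ and equals $9780$ for $i=2$. Adding $9780\,D_2$ to
both sides and using the three parts of Lemma~\ref{lemma:sums}, we get
\begin{equation}
\label{eq:frequent}
34398\,D_2\ \ge\ \sum_{i\ge2}\bigl(2760+3510(4-i)\bigr)D_i
\ \ge\ 2760\,n\ppt(A).
\end{equation}

Let $M(n)$ be the maximum of $\ppt(A)$ over the sets with three hull points
and $n$ interior points. Deleting an interior point does not change the
hull, so $D_2\le 3nM(n-1)$ by Lemma~\ref{lemma:two}. Together with
(\ref{eq:frequent}) this gives
$$
M(n)\le\frac{3\cdot34398}{2760}\,M(n-1)=\frac{17199}{460}\,M(n-1).
$$
Since $M(0)=1$ and $\ppt(P)\le M(n)$, the theorem follows.
\end{proof}

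\begin{remark}\rm
Inequality (\ref{eq:frequent}) holds for each set $A$ separately. It says
that if $A$ has a triangular hull and $n$ interior points, then a uniformly
random pointed pseudo-triangulation of $A$ has on average more than
$n/12.47$ interior vertices of degree two. It also shows that $A$ has an
interior point $p$ with $\ppt(A)<37.4\,\ppt(A\setminus\{p\})$.
\end{remark}

\section{Known examples and remaining gaps}
\label{sec:known}

The minimum of $\ppt(P)$ for $|P|=n$ is known exactly. It is the Catalan
number $C_{n-2}$, attained in convex position \cite{AAKS}. The examples
used as benchmarks for the maximum were analyzed by Aichholzer, Orden,
Santos and Speckmann \cite{AOSS}, where their definitions can be found. The
table lists the bases of exponential growth.

\medskip
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & convex position & double circle & single chain & double chain\\
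\hline
$\tr$  & $4$ & $\sqrt{12}$ & $4$ & $8$\\
$\ppt$ & $4$ & $\sqrt{28}$ & $8$ & $12$\\
\hline
\end{tabular}
\end{center}
\medskip

The last column and Theorem~\ref{thm:main} give
$$
12^{\,n-O(\log n)}\ \le\ \max_{|P|=n}\ppt(P)\ <\ 37.4^{\,n}.
$$
Two comparisons with triangulations put these bounds in context.

\begin{itemize}
\item {\bf Upper bounds.} To deduce Theorem~\ref{thm:main} from the
inequality $\ppt(P)\le3^n\tr(P)$ one would need to know that
$\tr(P)\le 12.47^n$ for all $P$. The best published upper bound is $30^n$
\cite{ShSh}, and there are point sets with $\Omega(9.08^n)$ triangulations
\cite{RW}.

\item {\bf The opposite inequality.} It is conjectured that
$\tr(P)\le\ppt(P)$ for every $P$ in general position \cite{BKPS,RRSS}, as
happens in the examples above. Our argument does not decide this. If the
conjecture holds, then lowering the base in Theorem~\ref{thm:main} below
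$30$ would also improve the bound of \cite{ShSh}.
\end{itemize}

\end{document}
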